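# Qualitative robustness is necessary and sufficient for consistent estimation under mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which functionals of the marginal distribution can be estimated consistently from a stationary sequence that mixes at an unknown, arbitrarily slow rate. For any model and any functional, some estimator is consistent for all absolutely regular sequences if and only if, for independent observations, some estimator is consistent and qualitatively robust against the deletion of a small part of the distribution. The same equivalence holds for strongly mixing sequences within a class of estimators containing all continuous ones, and there strong consistency can be achieved as well. A bounded V-functional shows that this restriction cannot be dropped. As applications, relative entropy and mutual information are estimable from all strongly mixing sequences without any assumption on the marginal distribution, whereas the tail index and the Fisher information are not. The main tool is a one-sided Glivenko–Cantelli theorem that requires no mixing rate.

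## 1. Introduction

Let $(X_i)_{i\in\mathbb N}$ be a stationary sequence of observations whose marginal distribution $\mu$ belongs to a model $\mathcal M$, and let $T$ be a statistical functional on $\mathcal M$. Two things are commonly asked of an estimator for $T(\mu)$. It should be qualitatively robust in the sense of Hampel [16] and Huber [18], so that its law reacts only slightly to a slight change of $\mu$. It should also remain consistent when independence is replaced by weak dependence.

Zähle [26] brought these requirements together. He proved that the plug-in estimator is qualitatively robust under strong mixing if $T$ is continuous for a metric in which a uniform Glivenko–Cantelli (UGC) theorem holds, and he established such theorems for several metrics. Other notions of robustness for dependent data are studied in [9, 25]. These results give sufficient conditions for particular estimators. They do not say which functionals can be estimated from mixing data, or whether robustness is needed for that purpose.

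For independent data, the existence of consistent estimators and tests is characterized by topological conditions; see Le Cam and Schwartz [20], Dembo and Peres [13] and, most recently, Boeken et al. [8]. Nobel [24] carried sufficient conditions of this kind over to countable unions of uniformly ergodic families, and so to classes with a prescribed mixing rate. At the other extreme, Adams and Nobel [2] showed that a density cannot be estimated consistently from all ergodic sequences. We are not aware of a characterization for the class of all mixing sequences.

In this article we give one. For every model and every functional,

$$
\begin{gathered}
T\text{ has an estimator that is consistent under all mixing laws}\\
\Longleftrightarrow\\
T\text{ has an estimator that is consistent and qualitatively robust under independence.}
\end{gathered}
$$

Robustness refers here to the neighborhoods

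$$
D_\delta(\mu):=\{\nu\text{ a probability measure}:\ \nu\le(1+\delta)\mu\}. \tag{1}
$$

Their elements arise from $\mu$ by deleting a small part of the mass and renormalizing. They are known as trimmings [4] or subtractive contaminations [6]. The reason for their appearance is that a mixing process can hide a small part of its marginal distribution in rare, long episodes. Our theorems say that this is the only obstruction.

Section 2 states the equivalence for absolute regularity, with arbitrary measurable estimators, and for strong mixing, with estimators satisfying a mild regularity condition. It also gives a criterion in terms of $T$ alone. Section 3 makes the criterion explicit for semicontinuous and for uniformly continuous functionals, and shows that the regularity condition is needed. The proofs of the theorems are in Sections 4–7. They use a strong law for strongly mixing arrays (Appendix A) and a sampling lemma (Appendix B).

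The results concern existence. Our estimators converge very slowly and are not meant for practical use. Also, we assume strict stationarity, whereas [26] assumes only identical marginal distributions.

## 2. Qualitative robustness and consistency under mixing

Let $(E,\mathcal E)$ be a standard Borel space, $\mathcal M_1(E)$ the set of probability measures on it, and $\|\mu-\nu\|:=\sup_A|\mu[A]-\nu[A]|$. A *kernel* is a measurable map $\varphi:E^k\to[0,1]$ for some $k$, and we write $\nu(\varphi):=\int\varphi\,d\nu^k$. For measurable $g:E\to[0,1]$ with $\nu(g)>0$, put $\nu_g:=g\nu/\nu(g)$. Then

$$
D_\delta(\mu)=\{\mu_g:\ \mu(g)\ge1/(1+\delta)\},
$$

and $\|\nu-\mu\|\le\delta$ for $\nu\in D_\delta(\mu)$.

Fix a countable algebra generating $\mathcal E$, and let $\mathcal G$ be the countable set of simple functions over this algebra with rational values in $(0,1)$. For every $\mu$, the set $\mathcal G$ is $L^1(\mu)$-dense in $\{g:0\le g\le1\}$.

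A *law* is a stationary probability measure $\mathbb P$ on $E^{\mathbb N}$. Its marginal distribution is $\mathbb P_1$, and $X_i$ is the $i$th coordinate. The mixing coefficients are

$$
\alpha_{\mathbb P}(n):=\sup_k\sup_{A,B}\big|\mathbb P[A\cap B]-\mathbb P[A]\mathbb P[B]\big|,
$$

with $A\in\sigma(X_i:i\le k)$ and $B\in\sigma(X_i:i\ge k+n)$, and $\beta_{\mathbb P}(n)$, the supremum over $k$ of the distance $\|\cdot\|$ between the joint law of $(X_i)_{i\le k}$ and $(X_i)_{i\ge k+n}$ and the product of their laws. We have $\alpha_{\mathbb P}\le\beta_{\mathbb P}$. Both coefficients are subadditive over independent component processes [10, Theorem 5.1].

The law $\mathbb P$ is *strongly mixing* if $\alpha_{\mathbb P}(n)\to0$, and *absolutely regular* if $\beta_{\mathbb P}(n)\to0$. A class $\mathcal P$ of laws has one of these properties *uniformly* if the convergence is uniform in $\mathbb P\in\mathcal P$. The class of all i.i.d. laws is $\mathcal P_{\rm iid}$.

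Let $\mathcal M\subset\mathcal M_1(E)$ be any nonempty set, $(\mathbf T,d)$ a separable metric space, and $T:\mathcal M\to\mathbf T$ any map. An *estimator* is a sequence of measurable maps $\widehat T_n:E^n\to\mathbf T$. It is weakly (strongly) *consistent* under $\mathbb P$ if $\widehat T_n\to T(\mathbb P_1)$ in probability (almost surely). Hypothesis testing is the case $\mathbf T=\{0,1\}$.

**Definition 2.1 (Robustness under deletion).** An estimator is *$\mathcal P$-robust under deletion* if for all $\mu\in\mathcal M$ and $\varepsilon>0$ there are $\delta>0$ and $n_0$ such that

$$
\mathbb Q\in\mathcal P,\quad \mathbb Q_1\in D_\delta(\mu)\quad\Longrightarrow\quad \mathbb Q\big[d(\widehat T_n,T(\mu))>\varepsilon\big]\le\varepsilon\quad\text{for all }n\ge n_0. \tag{2}
$$

**Remark 2.2.** The marginal $\mathbb Q_1$ need not lie in $\mathcal M$. The conclusion in (2) bounds the Prohorov distance between the law of $\widehat T_n$ and the point mass at $T(\mu)$. For $\mathcal P\supset\mathcal P_{\rm iid}$, the definition therefore amounts to weak consistency together with qualitative $\mathcal P$-marginal robustness as in [26, Definition 2.1], with the sets (1) in place of metric balls.

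Call $F\subset\mathcal M_1(E)$ *V-closed* if it is closed in the topology generated by some countable family of V-functionals $\nu\mapsto\nu(\varphi)$. Call it *S-closed* if it is closed in the topology generated by some countable family of maps $\nu\mapsto\nu[A]$, $A\in\mathcal E$. Both classes are stable under countable intersections. S-closed sets are V-closed, and V-closed sets are closed for $\|\cdot\|$. If $E$ is Polish, weakly closed sets are S-closed, because convergence on the algebra generated by a countable base implies weak convergence.

**Definition 2.3 (Covering property).** The functional $T$ has the *V-covering* (*S-covering*) *property* if for every $\varepsilon>0$ there are countably many V-closed (S-closed) sets $F_i$ and points $t_i\in\mathbf T$ such that

- **(C1)** $d(T(\nu),t_i)\le\varepsilon$ for all $i$ and all $\nu\in F_i\cap\mathcal M$;
- **(C2)** for every $\mu\in\mathcal M$ there are $i$ and $\delta>0$ with $D_\delta(\mu)\subset F_i$.

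With $\delta=0$ this would be an $F_\sigma$ condition of the type used in [13, 8].

**Theorem 2.4 (Absolute regularity).** *The following are equivalent.*

- (a) *Some estimator is weakly consistent under every absolutely regular law with marginal in $\mathcal M$.*
- (b) *Some estimator is $\mathcal P_{\rm iid}$-robust under deletion.*
- (c) *$T$ has the V-covering property.*
- (d) *Some estimator is $\mathcal P$-robust under deletion for every uniformly absolutely regular class $\mathcal P$.*

Call an estimator *regular* if $\{\widehat T_n\in U\}$ is a countable union of measurable rectangles $A_1\times\dots\times A_n$ for all $n$ and all open $U\subset\mathbf T$. Continuous estimators on a Polish space are regular. So are estimators that, for each $n$, see the observations only through the cells of a finite measurable partition.

**Theorem 2.5 (Strong mixing).** *The following are equivalent.*

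- (a) *Some regular estimator is weakly consistent under every strongly mixing law with marginal in $\mathcal M$.*
- (b) *Some regular estimator is $\mathcal P_{\rm iid}$-robust under deletion.*
- (c) *$T$ has the S-covering property.*
- (d) *Some regular estimator is strongly consistent under every strongly mixing law with marginal in $\mathcal M$, and is $\mathcal P$-robust under deletion for every uniformly strongly mixing class $\mathcal P$.*

In both theorems, (d) obviously implies (a) and (b). Section 4 shows that each of (a) and (b) implies (c). Sections 6 and 7 show that (c) implies (d). For strong mixing, the following result takes over the role of the UGC property.

**Theorem 2.6 (One-sided Glivenko–Cantelli theorem).** *Let $\Pi_1,\Pi_2,\ldots$ be finite measurable partitions of $E$. There are integers $n_1<n_2<\cdots$ and random probability vectors $\widehat\nu_s$ on $\Pi_s$, depending only on the cells of $\Pi_s$ that contain $X_1,\ldots,X_{n_s}$, with the following property. For every $\delta>0$, the event*

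$$
\widehat\nu_s[A]\le(1+\delta)\,\mathbb P_1[A]\qquad\text{for all }A\in\Pi_s \tag{3}
$$

*occurs for all large $s$, almost surely under every strongly mixing law $\mathbb P$. Its probability tends to one uniformly on every uniformly strongly mixing class.*

What matters is that (3) has no additive error term, and that neither $n_s$ nor the rule defining $\widehat\nu_s$ depends on $\mathbb P$ or on a mixing rate.

## 3. Examples

### 3.1. A necessary continuity condition

Call $T$ *continuous under deletion* if for all $\mu\in\mathcal M$ and $\varepsilon>0$ there is $\delta>0$ such that $d(T(\nu),T(\mu))\le\varepsilon$ for all $\nu\in D_\delta(\mu)\cap\mathcal M$. This property follows from (C1) and (C2). Thus Theorem 2.4 yields a converse of Hampel's theorem in which robustness is not assumed.

**Corollary 3.1.** *If some estimator is weakly consistent under every absolutely regular law with marginal in $\mathcal M$, then $T$ is continuous under deletion.*

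**Example 3.2.** The following functionals can be estimated consistently from independent observations [23, 14, 12]. None of them has an estimator that is consistent under all absolutely regular laws.

(i) *The tail index*, on the distributions with regularly varying tail. Let $\mu$ have density $x^{-2}$ on $[1,\infty)$, and let $g(x)=1\wedge(K/x)$. Then $\mu$ has index $1$ and $\mu_g$ has index $2$, although $\mu(g)\to1$ as $K\to\infty$. Assumptions on the dependence beyond mixing, such as those in [17], are therefore unavoidable for every estimator.

(ii) *The Fisher information for location*, on the distributions for which it is finite. For $\mu=N(0,1)$ and $0<\delta<1$, the measure $(1+\delta\sin\omega x)\,\mu(dx)$ lies in $D_\delta(\mu)$. Its information tends to infinity with $\omega$.

(iii) *The indicator of $p=1/2$* in the Bernoulli model.

**Example 3.3 (Location models).** Let $T(\mu_\theta)=\mathbf 1_{\theta=0}$ in a location family. In the logistic family $\mu_\theta\le e^{|\theta|}\mu_0$, so no test is consistent under all absolutely regular laws.

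In the normal family, by contrast, there is a test that is strongly consistent under all strongly mixing laws. Indeed, the S-closed set $D_1(\mu_0)$ contains no other $\mu_\theta$, since the likelihood ratios are unbounded. Together with the sets $\{\nu:|\nu[(-\infty,0]]-1/2|\ge1/j\}$, $j\in\mathbb N$, it gives the S-covering property.

### 3.2. Semicontinuous functionals

Call $\mathcal M$ *solid* if $D_\delta(\mu)\subset\mathcal M$ for all $\mu\in\mathcal M$ and $\delta>0$. For the semicontinuous functionals studied by Donoho [14], the necessary condition is then also sufficient.

**Corollary 3.4.** *Let $E$ be Polish, $\mathcal M$ solid, and $T:\mathcal M\to[-\infty,\infty]$ weakly lower semicontinuous. Then $T$ has an estimator that is strongly consistent under every strongly mixing law with marginal in $\mathcal M$ if and only if $T$ is continuous under deletion.*

*Proof.* Necessity is Corollary 3.1. For sufficiency, apply an increasing homeomorphism so that $T$ takes values in $[0,1]$. Fix $\varepsilon>0$. Let $V$ range over the closed Prohorov balls with rational radii and centers in a countable dense set. For every rational $t\in[0,1]$ with $T\ge t-\varepsilon$ on $V\cap\mathcal M$, put

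$$
F_{V,t}:=V\cap\overline{\{\nu\in\mathcal M:T(\nu)\le t+\varepsilon\}},
$$

with the weak closure. Lower semicontinuity gives (C1).

Given $\mu\in\mathcal M$, choose $t$ with $|T(\mu)-t|<\varepsilon$. By lower semicontinuity, some admissible $V$ contains $\mu$ in its interior. Solidity and continuity under deletion give $D_\delta(\mu)\subset F_{V,t}$ for small $\delta$. Now apply Theorem 2.5. $\square$

**Example 3.5 (Information measures).** The following functionals, with values in $[0,\infty]$, are weakly lower semicontinuous on all of $\mathcal M_1(E)$. Both have estimators that are strongly consistent under *every* strongly mixing law. By semicontinuity, it suffices to check that $\limsup T(\nu_j)\le T(\mu)$ whenever $T(\mu)<\infty$, $\nu_j\in D_{\delta_j}(\mu)$ and $\delta_j\to0$.

(i) *Relative entropy* with respect to a fixed probability measure $\lambda$. The densities satisfy $f_j\to f$ in $L^1(\lambda)$, and eventually $-1/e\le f_j\log f_j\le2f\log_+(2f)$. Dominated convergence applies. This covers differential entropy on $[0,1]^m$.

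(ii) *Mutual information* between the components of $(Y,Z)\sim\mu$ on a product of Polish spaces. If $\nu\in D_\delta(\mu)$, then $\nu$ is the conditional law of $(Y,Z)$ given $\xi=0$, for a Bernoulli variable $\xi$ with mean $\delta/(1+\delta)$. Hence

$$
T(\nu)/(1+\delta)\le I(Y;Z\mid\xi)\le T(\mu)+H(\xi),
$$

and the entropy $H(\xi)$ tends to zero with $\delta$.

**Remark 3.6.** Mixing cannot be replaced by ergodicity in our theorems. The density, as an $L^1$-valued functional on the absolutely continuous distributions on $[0,1]$, has the S-covering property: use closed $\|\cdot\|$-balls around a countable dense set. By [2], it has no estimator that is consistent under all ergodic laws.

### 3.3. Uniformly continuous functionals

Call $T$ *uniformly continuous under deletion* if the $\delta$ in Section 3.1 can be chosen independently of $\mu$. This holds if $T$ is uniformly continuous in total variation, a metric which has no UGC property on uncountable spaces.

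**Corollary 3.7.** *Let $\mathcal M$ be solid and $T$ uniformly continuous under deletion. If some estimator is weakly consistent under $\mu^{\mathbb N}$ for all $\mu\in\mathcal M$, then the conditions of Theorem 2.4 hold. If that estimator is regular, those of Theorem 2.5 hold.*

*Proof.* Fix $\varepsilon>0$ and the corresponding $\delta$. Step 2 of Section 4 provides countably many V-closed (S-closed) sets $G_j$, with points $t_j$, which satisfy (C1) and cover $\mathcal M$. For $g\in\mathcal G$, the set

$$
F_{j,g}:=\{\nu:\ \nu(g)\ge1/(1+\delta),\ \nu_g\in G_j\}
$$

is again V-closed (S-closed). For $\nu\in F_{j,g}\cap\mathcal M$ we have $\nu_g\in D_\delta(\nu)\cap G_j\cap\mathcal M$, and so $d(T(\nu),t_j)\le2\varepsilon$.

Now fix $\mu\in\mathcal M$. The set $\{g\in L^1(\mu):0\le g\le1,\ \mu(g)>1/(1+\delta)\}$ is a Baire space. It is covered by the relatively closed sets $\{g:\mu_g\in G_j\}$. One of these has an interior point $g$, which we may take in $\mathcal G$.

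Every $\nu\in D_{\delta'}(\mu)$ equals $\mu_h$ for some $0\le h\le1$ with $\mu(1-h)\le\delta'$. Then $\nu_g=\mu_{gh}$ and $\mu(|gh-g|)\le\delta'$. Hence $D_{\delta'}(\mu)\subset F_{j,g}$ for small $\delta'$. $\square$

### 3.4. A V-functional that separates the two theorems

Every bounded V-functional has the V-covering property. Under absolute regularity it is even estimated consistently by its U-statistic [1]. The next result therefore shows that the word "regular" cannot be deleted from Theorem 2.5. The construction uses quotients of the Hamming cube by linear codes, as in Khot and Naor [19].

**Proposition 3.8.** *There is a Borel set $B\subset\mathbb R^2$ such that no estimator of $T(\mu)=\mu^2[B]$ is weakly consistent under all strongly mixing laws.*

*Proof. Step 1.* For $m\in\mathbb N$ let $r=10m$ and $\Gamma=\mathbb Z_2^m$. There is a linear map $a:\mathbb Z_2^r\to\Gamma$ under which every nontrivial character of $\Gamma$ pulls back to a character involving at least $r/4$ coordinates. Indeed, by Hoeffding's inequality a random map fails with probability at most $2^me^{-r/8}<1$. Such a map is onto.

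Let $z,z_1,z_2,\ldots$ be independent vectors in $\mathbb Z_2^r$ with i.i.d. Bernoulli$(0.001)$ coordinates. Let $H\subset\Gamma$ be the image of the Hamming ball of radius $0.004r$ around zero. The entropy bound for binomial sums gives $|H|\le2^{m/2}$. Also $a(z_1+z_2)\in H$ with probability tending to one as $m\to\infty$.

Let $u$ be uniform on $\mathbb Z_2^r$ and independent of the $z_t$, and put $\xi=a(u)$. The variables $y_i:=\mathbb E[(-1)^{u_i}\mid u+z_1,\ldots,u+z_n]$ are i.i.d. and centered, with a variance $\kappa_n<1$ that does not depend on $m$. The conditional expectation of a character of $u$ is the corresponding product of the $y_i$, and distinct products are orthogonal. Consequently, for every centered $f:\Gamma\to[-1,1]$,

$$
\mathbb E\big|\mathbb E[f(\xi)\mid \xi+a(z_1),\ldots,\xi+a(z_n)]\big|\le\kappa_n^{r/8}. \tag{4}
$$

For each $j$ choose $m$ so large that the resulting $\Gamma_j,a_j,H_j$ have three properties: $|H_j|\le|\Gamma_j|/2$; the event $a_j(z_1+z_2)\notin H_j$ has probability at most $2^{-j}$; and (4) is at most $2^{-j}$ for $n=4^j$.

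*Step 2.* The space $E=\prod_j\Gamma_j$ is Borel isomorphic to $\mathbb R$, so we may work on it. Put

$$
B:=\{(x,y):x_j+y_j\in H_j\text{ for all but finitely many }j\}.
$$

For $I\subset\mathbb N$ and $\vartheta\in E$, let $\mathbb P^{I,\vartheta}$ be the law of a process with independent components $X_t^j=\xi_t^j+a_j(z_t^j)$, where the $z_t^j$ are independent noise vectors as above. For $j\notin I$ set $\xi_t^j=\vartheta_j$. For $j\in I$ let $\xi^j$ be a stationary chain that at each step is redrawn uniformly with probability $2^{-j}$ and otherwise stays put. By Borel–Cantelli and independence, $T(\mathbb P_1^{I,\vartheta})$ equals $1$ if $I$ is finite and $0$ otherwise.

Components with $j\notin I$ are i.i.d. For $j\in I$, the component has mixing coefficients $\alpha_j(k)\le(1-2^{-j})^k$. Its past and future are conditionally independent given the current value of $\xi^j$. Condition on the past redrawing times and apply (4), with $f$ the centered conditional probability of a future event. More than $4^j$ observations have been made since the last redrawing with probability at most $(1-2^{-j})^{4^j}\le2^{-j}$. It follows that $\alpha_j(1)\le2^{1-j}$. Therefore

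$$
\alpha_{\mathbb P^{I,\vartheta}}(k)\le\sum_j\min\{2^{1-j},(1-2^{-j})^k\}\longrightarrow0.
$$

*Step 3.* Suppose that $(\widehat T_n)$ is consistent under all these laws. We may assume it has values in $[0,1]$. Let $e_n(I)$ be its expectation under $\mathbb P^{I,\vartheta}$, averaged over uniform $\vartheta$. A coupling gives $|e_n(I)-e_n(I')|\le n\sum_{j\in I\triangle I'}2^{-j}$. Thus $e_n$ is continuous on $\{0,1\}^{\mathbb N}$. By dominated convergence, $e_n$ converges pointwise to the indicator of the finite sets. This limit has no point of continuity, which contradicts Baire's theorem. $\square$

## 4. Proof of Theorems 2.4 and 2.5: necessity of the covering property

We use a diagonal construction, as is customary for impossibility results on dependent data (cf. [2]). Here the construction must preserve the marginal distribution and produce an absolutely regular limit. It may also use only countably many building rules, common to all marginals.

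*Step 1.* A *scheme* is a finite, possibly empty, sequence $\sigma=((g_1,L_1),\ldots,(g_r,L_r))$ in $\mathcal G\times\mathbb N$. For $\nu\in\mathcal M_1(E)$ we define laws $\mathbb P^{\sigma,\nu}$ recursively, starting with $\mathbb P^{\varnothing,\nu}=\nu^{\mathbb N}$.

Let $\sigma'$ be $\sigma$ followed by $(g,L)$, and put $p=\nu(1-g)$. Take three independent processes:

- $Y$ with law $\mathbb P^{\sigma,\nu_g}$;
- $Z$ i.i.d. with marginal $\nu_{1-g}$;
- a stationary chain $\xi$ on $\{0,1\}$ that at each step is redrawn from Bernoulli$(p)$ with probability $1/L$ and otherwise stays put.

Let $\mathbb P^{\sigma',\nu}$ be the law of the process that equals $Y_t$ when $\xi_t=0$ and $Z_t$ when $\xi_t=1$. By induction it is stationary with marginal $\nu$.

Write $\|\cdot\|_n$ for the total variation distance on the first $n$ coordinates. The chain visits $1$ during the first $L$ times with probability at most $2p$. Hence

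$$
\|\mathbb P^{\sigma',\nu}-\mathbb P^{\sigma,\nu_g}\|_L\le2\,\nu(1-g). \tag{5}
$$

To unwind the recursion, put $h_j=g_{j+1}\cdots g_r$ (so $h_r=1$), $f_0=h_0$, and $f_j=(1-g_j)h_j$ for $j\ge1$. There are $r$ independent chains $\xi^j$, with parameters $L_j$ and $p_j=\nu(f_j)/\nu(h_j)$. Given the chains, the observations are independent with distributions $\nu_{f_{J_t}}$. Here $J_t$ is the largest $j$ with $\xi^j_t=1$, or $0$ if there is none. Thus

$$
\beta_{\mathbb P^{\sigma,\nu}}(k)\le2\sum_{j=1}^rp_j(1-1/L_j)^k, \tag{6}
$$

so the law is absolutely regular. Moreover, for measurable $B\subset E^n$,

$$
\mathbb P^{\sigma,\nu}[B]=\sum_{J\in\{0,\ldots,r\}^n}c_J(\nu)\int_B\prod_{t=1}^nf_{J_t}(x_t)\,\nu^n(dx). \tag{7}
$$

Each $c_J(\nu)$ is a continuous function of $\nu(f_0),\ldots,\nu(f_r)$, and these numbers are bounded away from zero.

By (7), the map $\nu\mapsto\mathbb P^{\sigma,\nu}$ is continuous from $\|\cdot\|$ to $\|\cdot\|_n$. Also, $\mathbb P^{\sigma,\nu}[B]$ is a continuous function of finitely many V-functionals of $\nu$. If $B$ is a finite union of rectangles, it is a continuous function of finitely many values $\nu[A]$.

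*Step 2.* Fix an estimator and $\varepsilon>0$. For $t$ in a countable dense subset of $\mathbf T$, a scheme $\sigma$ and $m\in\mathbb N$, put

$$
B_{n,t}:=\{d(\widehat T_n,t)>\varepsilon\},\qquad F_{\sigma,m,t}:=\{\nu:\ \mathbb P^{\sigma,\nu}[B_{n,t}]\le1/2\text{ for all }n\ge m\}.
$$

These countably many sets are V-closed by Step 1. If the estimator is regular, $B_{n,t}$ is an increasing union of finite unions of rectangles, and so the sets are S-closed.

Suppose the estimator is weakly consistent under $\mathbb P^{\sigma,\nu}$ for all $\nu\in\mathcal M$. If $d(T(\nu),t)>\varepsilon$, then $\mathbb P^{\sigma,\nu}[B_{n,t}]\to1$. Hence $(F_{\sigma,m,t},t)$ satisfies (C1). If $d(T(\nu),t)<\varepsilon$, then $\mathbb P^{\sigma,\nu}[B_{n,t}]\to0$. Hence the sets with this $\sigma$ cover $\mathcal M$.

Under (b), this applies to $\sigma=\varnothing$. Given $\mu$, choose $t$ with $d(T(\mu),t)<\varepsilon/2$. Then (2), with $\min\{\varepsilon,1\}/2$ in place of $\varepsilon$, gives $D_\delta(\mu)\subset F_{\varnothing,n_0,t}$. So (b) implies (c) in both theorems.

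*Step 3.* Assume (a) of either theorem. The estimator is then consistent under all absolutely regular laws with marginal in $\mathcal M$, so all the sets $F_{\sigma,m,t}$ satisfy (C1). Suppose that (C2) fails at some $\mu\in\mathcal M$. Fix $t$ with $d(T(\mu),t)<\varepsilon$, and put $\gamma_j=2^{-j-3}$, $\sigma_0=\varnothing$ and $n_0=1$.

Given $\sigma=\sigma_{j-1}$ and $n_{j-1}$, choose $0<\delta<\gamma_j$ so that $\|\mathbb P^{\sigma,\nu}-\mathbb P^{\sigma,\mu}\|_{n_{j-1}}<\gamma_j$ for all $\nu\in D_\delta(\mu)$. Since (C2) fails, some $\nu\in D_\delta(\mu)$ lies outside $F_{\sigma,n_{j-1}+1,t}$. Write $\nu=\mu_g$ with $\mu(g)\ge1/(1+\delta)$. For some $n_j>n_{j-1}$ we then have

$$
\mu(1-g)<\gamma_j,\qquad\|\mathbb P^{\sigma,\mu_g}-\mathbb P^{\sigma,\mu}\|_{n_{j-1}}<\gamma_j,\qquad\mathbb P^{\sigma,\mu_g}[B_{n_j,t}]>1/2.
$$

These strict inequalities survive small $L^1(\mu)$-perturbations of $g$, so they hold for some $g_j\in\mathcal G$. Let $\sigma_j$ be $\sigma$ followed by $(g_j,n_j)$, and put $\mathbb P^j:=\mathbb P^{\sigma_j,\mu}$. By (5),

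$$
\|\mathbb P^j-\mathbb P^{j-1}\|_{n_{j-1}}\le3\gamma_j,\qquad\mathbb P^j[B_{n_j,t}]\ge1/2-2\gamma_j.
$$

All finite-dimensional distributions of $\mathbb P^j$ therefore converge in total variation. Their limits define a stationary law $\mathbb P$ with marginal $\mu$ and

$$
\mathbb P[B_{n_j,t}]\ge1/2-5\gamma_j\qquad\text{for all }j. \tag{8}
$$

For each $\mathbb P^j$, the parameters in (6) satisfy $p_i\le2\gamma_i$, because $\mu(h_i)\ge1-\sum_{l\ge1}\gamma_l\ge1/2$. The coefficient $\beta(k)$ is a supremum of total variation distances on finitely many coordinates. Hence

$$
\beta_{\mathbb P}(k)\le\liminf_j\beta_{\mathbb P^j}(k)\le4\sum_{i\ge1}\gamma_i(1-1/n_i)^k\longrightarrow0.
$$

So the estimator is consistent under $\mathbb P$, which gives $\mathbb P[B_{n,t}]\to0$. This contradicts (8), and (c) follows. $\square$

## 5. Proof of Theorem 2.6

The estimator is a variant of the median of means (see [22] for that method under prescribed mixing rates). We replace the median by a low quantile whose level is chosen from the data.

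*Step 1.* Write $\mu=\mathbb P_1$. Apply Lemma A.1 with window length one to the cells of $\Pi_s$. It gives integers $\ell_s$ such that the empirical distribution $M_t^s$ of $X_t,\ldots,X_{t+\ell_s-1}$ on $\Pi_s$ satisfies

$$
e_s:=\mathbb E\|M_1^s-\mu|_{\Pi_s}\|\le3\cdot2^{-s}+5\sqrt{\alpha_{\mathbb P}(s)}.
$$

The variable $M^s_t$ takes finitely many values. Let $Q_s$ be its distribution. Apply Lemma A.1 again, now to $W_t^s=M_t^s$. This gives an empirical distribution $\widehat Q_s$ of these vectors, based on the first $n_s$ observations, where we may take $n_s$ increasing. The error $\Delta_s:=\|\widehat Q_s-Q_s\|$ obeys the same bound in expectation. It tends to zero almost surely if $\mathbb P$ is strongly mixing.

For $A\in\Pi_s$ and $0<\eta<1/2$, define

$$
q^\eta[A]:=\min\{x:\ \widehat Q_s[\{M:M[A]\le x\}]\ge\eta\},\qquad|q^\eta|:=\sum_Aq^\eta[A].
$$

Let $\widehat\eta$ be the smallest $\eta\in\{1/3,1/4,\ldots,1/(s+2)\}$ with $|q^\eta|\ge1-\eta$, and put $\widehat\nu_s:=q^{\widehat\eta}/|q^{\widehat\eta}|$. If there is no such $\eta$, use a fixed probability vector.

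*Step 2.* Fix $\eta=1/j$ with $j\ge3$ and $(1-\eta)(1-2\eta)\ge1/(1+\delta)$. It suffices to prove (3) for $s\ge j$ on the event $e_s+\Delta_s\le\eta^2$.

Under $Q_s$, the variable $M[A]$ has mean $\mu[A]$. By Markov's inequality, the set $\{M[A]\le\mu[A]/(1-2\eta)\}$ has $Q_s$-probability at least $2\eta$; if $\mu[A]=0$ it has probability one. Its $\widehat Q_s$-probability is thus at least $\eta$. Hence

$$
q^\eta[A]\le\mu[A]/(1-2\eta)\qquad\text{for all }A\in\Pi_s. \tag{9}
$$

On the other hand, the definition of the quantile gives

$$
\eta\,(\mu[A]-q^\eta[A])_+\le\int(\mu[A]-M[A])_+\,\widehat Q_s(dM).
$$

Summing over $A$ yields

$$
\eta\,(1-|q^\eta|)\le\int\|M-\mu|_{\Pi_s}\|\,\widehat Q_s(dM)\le e_s+\Delta_s\le\eta^2.
$$

So $\widehat\eta$ exists and $\widehat\eta\le\eta$. Quantiles increase with their level, and therefore $\widehat\nu_s\le q^\eta/(1-\eta)$. Together with (9), this proves (3). $\square$

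## 6. Proof of Theorem 2.5: sufficiency

Assume (c). For $l\in\mathbb N$, let $(F_{l,i},t_{l,i})_{i\in\mathbb N}$ be a list as in Definition 2.3 for $\varepsilon=1/l$.

*Step 1.* We first turn tests for the entries of these lists into an estimate. The rule combines the enumeration idea of [12, 13] with a comparison in the manner of Lepski [21].

Suppose that at stage $s$ every entry is either accepted or rejected. For $l\le s$, let $t^l=t_{l,i}$ for the least accepted index $i\le s$, or $t^l=t_{l,1}$ if there is none. Let $\widehat l$ be the largest $l\le s$ such that

$$
d(t^j,t^{j'})\le1/j+1/j'\qquad\text{for all }j,j'\le l.
$$

The output of stage $s$ is $t^{\widehat l}$.

Fix $\mu\in\mathcal M$, $L\in\mathbb N$, and indices $i_l$ with $\mu\in F_{l,i_l}$ for $l\le L$. Let $s\ge\max\{L,i_1,\ldots,i_L\}$, and suppose that

$$
\begin{gathered}
\text{for every }l\le L,\text{ the entry }(l,i_l)\text{ is accepted, and}\\
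\text{every entry }(l,i)\text{ with }i<i_l\text{ and }\mu\notin F_{l,i}\text{ is rejected.}
\end{gathered}\tag{10}
$$

Then (C1) gives $d(t^l,T(\mu))\le1/l$ for $l\le L$. Hence $\widehat l\ge L$ and

$$
d(t^{\widehat l},T(\mu))\le d(t^{\widehat l},t^L)+1/L\le3/L. \tag{11}
$$

Only finitely many entries occur in (10).

*Step 2.* One countable algebra serves for the S-closedness of all the sets $F_{l,i}$. Choose successively finer finite partitions $\Pi_s$ whose generated algebras exhaust it. Take $n_s$ and $\widehat\nu_s$ from Theorem 2.6.

Accept an entry with set $F$ at stage $s$ if some $\nu\in F$ agrees with $\widehat\nu_s$ on $\Pi_s$. Let $\widehat T_n$ be the output of stage $s$ for $n_s\le n<n_{s+1}$, and a constant for $n<n_1$. It depends only on the cells of $\Pi_s$ containing the observations, so it is measurable and regular.

Let $\mu\in\mathcal M$, $\delta\le1$ and $\mathbb Q_1\in D_\delta(\mu)$. On the event (3) for $\mathbb Q$, we have $\widehat\nu_s\le(1+3\delta)\mu$ on $\Pi_s$. So the measure

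$$
\nu^*:=\sum_{A\in\Pi_s,\ \mu[A]>0}\widehat\nu_s[A]\,\mu[\,\cdot\mid A]
$$

lies in $D_{3\delta}(\mu)$ and agrees with $\widehat\nu_s$ on $\Pi_s$. This has two consequences.

- If $D_{3\delta}(\mu)\subset F$, then $F$ is accepted.
- If $\mu\notin F$, there are $s_0$ and $\gamma>0$ such that every $\nu\in F$ differs from $\mu$ by more than $\gamma$ on some cell of $\Pi_{s_0}$. Since $\|\nu^*-\mu\|\le3\delta$, the set $F$ is rejected if $s\ge s_0$ and $3\delta\le\gamma$.

Given $L$, choose $i_1,\ldots,i_L$ by (C2). There are then $\delta>0$ and $s_1$, depending only on $\mu$ and $L$, such that (3) implies (10), and hence (11), whenever $s\ge s_1$ and $\mathbb Q_1\in D_\delta(\mu)$. The two assertions of Theorem 2.6 now give the two assertions of (d). $\square$

## 7. Proof of Theorem 2.4: sufficiency

Assume (c). We use the rule from Step 1 of Section 6 with different tests. Enlarge each list so that every pair $(F,t)$ occurs once with each label $\eta\in\{1/3,1/4,\ldots\}$. Choose kernels $\varphi_1,\varphi_2,\ldots$ that serve for the V-closedness of all listed sets. Let $k_s$ be the largest order of $\varphi_1,\ldots,\varphi_s$.

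*Step 1.* Choose increasing integers $N=N_s\ge4k_s$ to which Lemma B.1 applies with $(k,m,\gamma)=(k_s,s,1/(2s))$. Put $n_s=2sN_s$. Let

$$
B_j:=(X_{2s(j-1)+1},\ldots,X_{2s(j-1)+s}),\qquad j=1,\ldots,N,
$$

and write $M(b)$ for the empirical measure of a block $b$. For a kernel $\varphi$ of order $k$, put

$$
h_\varphi(b_1,\ldots,b_k):=\int\varphi\,d\big(M(b_1)\otimes\dots\otimes M(b_k)\big).
$$

For $S\subset\{1,\ldots,N\}$, let $U_S(\varphi)$ be the average of $h_\varphi(B_{j_1},\ldots,B_{j_k})$ over distinct $j_1,\ldots,j_k\in S$. Adding dummy variables to $\varphi$ does not change $U_S(\varphi)$.

Accept $(F,\eta)$ at stage $s$ if there are a set $S$ with $|S|\ge(1-\eta)N$ and a measure $\nu\in F$ such that

$$
|U_S(\varphi_i)-\nu(\varphi_i)|<1/s\qquad\text{for }i=1,\ldots,s. \tag{12}
$$

For each $S$ this requires a random vector to lie in an open subset of $\mathbb R^s$. The resulting estimator is thus measurable.

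Let $\mathcal P$ be uniformly absolutely regular, and put $b(s)=\sup_{\mathbb Q\in\mathcal P}\beta_{\mathbb Q}(s)$. Berbee's coupling [7], applied successively to the blocks, gives the following. For $\mathbb Q\in\mathcal P$ there are, on an enlarged space, i.i.d. blocks $B_j^*$ with the distribution $Q$ of $B_1$ such that $B_j\ne B_j^*$ with probability at most $b(s)$ for each $j$.

*Step 2 (acceptance).* Suppose $D_{4\eta}(\mu)\subset F$, $\mathbb Q_1\in D_\eta(\mu)$ and $s\ge1/\eta$. The set $S=\{j:B_j=B_j^*\}$ has size at least $(1-\eta)N$ with probability at least $1-b(s)/\eta$.

Apply Lemma B.1 to the blocks $B_j^*$ and the functions $h_{\varphi_i}$, $i\le s$. Outside a further event of probability $1/(2s)$, it gives a probability measure

$$
Q'\le\Big(\frac1{1-\eta}+\frac1{2s}\Big)Q\le(1+2\eta)Q
$$

such that $\nu:=\int M(b)\,Q'(db)$ satisfies (12). Here we used $\nu(\varphi)=\int h_\varphi\,d(Q')^k$. Moreover,

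$$
\nu\le(1+2\eta)\mathbb Q_1\le(1+4\eta)\mu,
$$

so $\nu\in F$. The entry is therefore accepted with probability tending to one, uniformly over these $\mathbb Q\in\mathcal P$.

*Step 3 (rejection).* Suppose $\mu\notin F$. There are $m$ and $\gamma>0$ with $\max_{i\le m}|\nu(\varphi_i)-\mu(\varphi_i)|>\gamma$ for all $\nu\in F$. Regard $\varphi_1,\ldots,\varphi_m$ as kernels of the fixed order $k=k_m$, and let $s\ge m$.

Let $R_{s,i}$ be the average of $|h_{\varphi_i}(B_{j_1},\ldots,B_{j_k})-\mathbb Q_1(\varphi_i)|$ over all distinct $j_1,\ldots,j_k\le N$. Since $N\ge4k$, every $S$ with $|S|\ge N/2$ satisfies

$$
|U_S(\varphi_i)-\mathbb Q_1(\varphi_i)|\le4^kR_{s,i}.
$$

For measurable $f:E\to[0,1]$ we have $|\operatorname{Cov}(f(X_1),f(X_{1+j}))|\le b(j)$. The variance of $\int f\,dM(B_1)$ is thus at most

$$
v_s:=\frac1s\Big(1+2\sum_{j\le s}b(j)\Big)\longrightarrow0.
$$

In each term of $R_{s,i}$, replace the $k$ blocks by their independent versions. Then replace their empirical measures by $\mathbb Q_1$, one at a time. This gives $\mathbb ER_{s,i}\le k\,b(s)+k\sqrt{v_s}\to0$.

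If $\mathbb Q_1\in D_\delta(\mu)$, acceptance implies $\gamma<1/s+4^k\max_{i\le m}R_{s,i}+k\delta$. For $\delta\le\gamma/(2k)$, the entry is therefore rejected with probability tending to one, uniformly over these $\mathbb Q\in\mathcal P$.

Finally, given $\mu\in\mathcal M$ and $L$, use (C2) to choose entries $i_1,\ldots,i_L$ whose sets and labels satisfy $D_{4\eta}(\mu)\subset F$. By Steps 2 and 3, for small $\delta$ the probability of (10) tends to one uniformly over $\mathbb Q\in\mathcal P$ with $\mathbb Q_1\in D_\delta(\mu)$. Now (11) gives (d). $\square$

## Appendix A: A strong LLN for strongly mixing arrays without a rate

**Lemma A.1.** *For $s\in\mathbb N$, let $W_t^s=w_s(X_t,\ldots,X_{t+\ell_s-1})$, where $w_s$ is measurable with values in a set of $K_s$ elements. Put*

$$
N_s:=(\ell_s+s)\,2^{4^sK_s+s}.
$$

*Let $Q_s$ be the distribution of $W_1^s$ under a law $\mathbb P$, and $\widehat Q_s$ the empirical distribution of $W_1^s,\ldots,W_{N_s}^s$. Then*

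$$
\mathbb E\|\widehat Q_s-Q_s\|\le3\cdot2^{-s}+5\sqrt{\alpha_{\mathbb P}(s)}.
$$

*If $\mathbb P$ is strongly mixing, then $\|\widehat Q_s-Q_s\|\to0$ almost surely.*

*Proof.* Extend the process to the time set $\mathbb Z$, and write $\theta$ for the shift and $\alpha=\alpha_{\mathbb P}$. On $\mathbb R^{K_s}$, use the norms $\|x\|=\frac12\sum_a|x_a|$ and $|x|_s=\frac12(K_s\sum_ax_a^2)^{1/2}$. Then $\|x\|\le|x|_s$.

*Step 1.* We find a scale at which averages over the past and the future nearly agree. This is the pigeonhole argument of quantitative mean ergodic theory (cf. [5]). Put $b=\ell_s+s$ and $R=4^sK_s$. Let $A_i$ and $A_i^-$ be the empirical distributions of $W^s_{1+jb}$ over $0\le j<2^i$ and over $-2^i\le j<0$, respectively. Put $v_i=\mathbb E|A_i-Q_s|_s^2$.

Stationarity and the parallelogram law give

$$
\mathbb E|A_i-A_i^-|_s^2=4(v_i-v_{i+1}).
$$

Since $v_0\le K_s/4$, this is at most $4^{-s}$ for some $i<R$. For such an $i$, put $V_s=A_i$ and $U_s=A_i^-$. Both have mean $Q_s$. The vector $V_s$ depends on $(X_t)_{t\ge1}$, and $U_s$ depends on $(X_t)_{t\le-s}$.

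*Step 2.* Fix $r\le r'$. Form the vectors $U=(U_s)_{r\le s\le r'}$ and $V=(V_s)_{r\le s\le r'}$, with the Euclidean norm $|x|^2=\sum_s|x_s|_s^2$. Then $\mathbb E|U-V|^2\le\frac43\,4^{-r}$. Let $U'$ have the law of $U$ and be independent of $V$.

For a standard Gaussian vector $G$ we have $e^{-|x|^2/2}=\mathbb E\cos\langle G,x\rangle$. Expand the cosine of a difference into two products, and apply to each the inequality $|\operatorname{Cov}|\le4\alpha(r)$ for variables bounded by one. This gives

$$
\mathbb Ee^{-|U'-V|^2/2}\ge\mathbb Ee^{-|U-V|^2/2}-8\alpha(r)\ge1-\tfrac23\,4^{-r}-8\alpha(r).
$$

The number $x=\max_s\|U_s'-V_s\|$ is at most $\min\{1,|U'-V|\}$, and $x^2/3\le1-e^{-x^2/2}$ on $[0,1]$. Hence $\mathbb Ex^2\le2\cdot4^{-r}+24\alpha(r)$. Apply Jensen's inequality conditionally on $V$, and let $r'\to\infty$. For $Z_r:=\sup_{s\ge r}\|V_s-Q_s\|$ we obtain

$$
\mathbb EZ_r\le2\cdot2^{-r}+5\sqrt{\alpha(r)}. \tag{13}
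$$

*Step 3.* The average of $V_s\circ\theta^t$ over $0\le t<N_s$ differs from $\widehat Q_s$ by at most $b2^R/N_s=2^{-s}$ in $\|\cdot\|$. So, for $s\ge r$,

$$
\|\widehat Q_s-Q_s\|\le2^{-s}+\frac1{N_s}\sum_{t=0}^{N_s-1}Z_r\circ\theta^t.
$$

Taking $r=s$ and using (13) gives the bound in expectation. A strongly mixing law is ergodic, so Birkhoff's theorem gives $\limsup_s\|\widehat Q_s-Q_s\|\le\mathbb EZ_r$ almost surely. Let $r\to\infty$. $\square$

## Appendix B: U-statistics of arbitrary large subsamples

The next lemma says that deleting points from an i.i.d. sample, even after inspecting it, acts on U-statistics like deleting mass from the distribution. It is a variant of the sampling theorem of Alon et al. [3]. We include a proof, which uses weak regularity [15] and the Cauchy–Schwarz argument of [11].

**Lemma B.1.** *For $k,m\in\mathbb N$ and $\gamma>0$ there is $N_0$ with the following property. Let $Z_1,\ldots,Z_N$, $N\ge N_0$, be i.i.d. with any distribution $Q$. Let $h_1,\ldots,h_m$ be measurable $[0,1]$-valued functions of $k$ variables. On an event of probability at least $1-\gamma$, every $S\subset\{1,\ldots,N\}$ with $|S|\ge N/2$ admits a probability measure $Q'\le(N/|S|+\gamma)Q$ such that*

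$$
|U_S(h_i)-Q'(h_i)|\le\gamma\qquad\text{for }i=1,\ldots,m.
$$

*Here $U_S(h)$ is the average of $h(Z_{j_1},\ldots,Z_{j_k})$ over distinct indices in $S$, and $Q'(h)=\int h\,d(Q')^k$.*

*Proof. Step 1.* For a probability measure $P$ and a function $u$ of $k$ variables with $|u|\le1$, define

$$
\|u\|_{\square,P}:=\sup_{|f_j|\le1}\Big|\int u(x)\prod_{j=1}^kf_j(x_j)\,P^k(dx)\Big|,\qquad t_P(u):=\mathbb E\prod_{\omega\in\{0,1\}^k}u(x_{1,\omega},\ldots,x_{k,\omega}).
$$

In $t_P$, the variables $x_{j,\omega}$ and $x_{j,\omega'}$ are identified if $\omega$ and $\omega'$ differ only in coordinate $j$. The remaining $v=k2^{k-1}$ variables are i.i.d. with distribution $P$. We claim that

$$
\|u\|_{\square,P}^{2^k}\le t_P(u)\le\|u\|_{\square,P}. \tag{14}
$$

For the left inequality, apply Cauchy–Schwarz $k$ times. In the $j$th application, keep all copies of $x_j$ fixed, discard the factors $f_j$, and duplicate all other variables. For the right inequality, fix all variables except those in the factor with $\omega=0$. Every other factor contains at most one of the $k$ free variables.

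*Step 2.* Let $\tau>0$. There is a measurable partition $\mathcal R$ with at most $K=2^{km/\tau^2}$ cells such that the conditional expectations $\bar h_i$ of $h_i$ given $\mathcal R^k$, under $Q^k$, satisfy $\|h_i-\bar h_i\|_{\square,Q}\le\tau$ for all $i$. (Put $\bar h_i=0$ on null cells.)

To see this, start with the trivial partition. A violation is witnessed by $\pm1$-valued functions $f_1,\ldots,f_k$. Refining by their level sets increases $\sum_i\|\bar h_i\|_2^2$ by more than $\tau^2$. This can happen at most $m/\tau^2$ times.

Let $Q_N$ be the empirical measure of the sample and $u_i=h_i-\bar h_i$. Separating the terms with repeated sample indices gives $\mathbb Et_{Q_N}(u_i)\le t_Q(u_i)+v^2/N$. By (14) and Jensen's inequality,

$$
\mathbb E\|u_i\|_{\square,Q_N}\le(\tau+v^2/N)^{2^{-k}}.
$$

Also $\mathbb E\sum_{R\in\mathcal R}|Q_N[R]-Q[R]|\le\sqrt{K/N}$. Given $0<\rho\le1/4$, choose $\tau$ and then $N_0$, depending only on $k,m,\gamma,\rho$, so that with probability at least $1-\gamma$,

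$$
\max_i\|u_i\|_{\square,Q_N}\le\rho,\qquad\sum_R|Q_N[R]-Q[R]|\le\rho.
$$

*Step 3.* Work on this event. Let $Q_S$ be the empirical measure of the subsample, and put $c=N/|S|\le2$. Since $Q_S\le cQ_N$, we have $|Q_S(h_i)-Q_S(\bar h_i)|\le2^k\rho$.

Let $g=Q_S[R]/Q_N[R]$ on each cell $R$, with $0/0=0$. Then $g\le c$ and $|Q(g)-1|\le2\rho$. The measure $Q':=gQ/Q(g)$ satisfies

$$
Q'\le(c+8\rho)Q,\qquad\sum_R|Q'[R]-Q_S[R]|\le4\rho.
$$

Since $g$ is constant on cells, $Q'(h_i)=Q'(\bar h_i)$. This differs from $Q_S(\bar h_i)$ by at most $4k\rho$. Finally $|U_S(h_i)-Q_S(h_i)|\le k^2/N$. Altogether,

$$
|U_S(h_i)-Q'(h_i)|\le k^2/N+(2^k+4k)\rho.
$$

Taking $\rho$ small and $N_0$ large completes the proof. $\square$
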